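# A short proof of the $\ell^p$ bounds for integral $k$-spherical maximal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anderson, Cook, Hughes and Kumchev on maximal averages over the integer points of $|y_1|^k+\dots+|y_d|^k=\lambda$. It uses no approximation formula, no surface measure and no transference principle. The only maximal theorem it needs is that of Hardy and Littlewood. It also gives a larger range of $p$.

## 1. Introduction

Let $k\ge3$ and $\mathfrak f(y)=|y_1|^k+\dots+|y_d|^k$. For $f:\mathbb Z^d\to\mathbb C$ put
$$A_\lambda f(x)=\lambda^{1-d/k}\sum_{\mathfrak f(y)=\lambda}f(x-y),\qquad A_*f=\sup_{\lambda\in\mathbb N}|A_\lambda f|.$$
These operators go back to Magyar [M]. For $k=2$, Magyar, Stein and Wainger [MSW] found the sharp range of boundedness. For $k\ge3$, Hughes [H1, H2] proved bounds in dimensions of order $k^3$. To state the best previous result, write
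$$K=k(k+1),\qquad r_l=\min\{l(l+1),\,2^l+2\},$$
$$d_0=k^2-\max_{2\le l\le k-1}\frac{kl-r_l}{k-l+1}=\min_{2\le l\le k-1}\frac{(k-l)K+r_l}{k-l+1}.\tag{1}$$
Let $\tau_k=\max\{2^{1-k},(k^2-k)^{-1}\}$, and define $\delta_0$ by
$$k\delta_0=\begin{cases}(d-d_0)/(K-d_0),& d_0\le d\le K,\\ 1+(d-K)\tau_k,& d>K.\end{cases}$$

**Theorem A** (Anderson, Cook, Hughes and Kumchev [ACHK, Theorem 1]). *If $d>d_0$ and $p>\max\{\frac d{d-k},\,1+\frac1{1+2\delta_0}\}$, then $A_*$ is bounded on $\ell^p(\mathbb Z^d)$.*

We prove the following.

**Theorem 1.** *If $k\ge3$, $d>d_0$ and $\frac{2d}{2d-d_0}<p\le\infty$, then $A_*$ is bounded on $\ell^p(\mathbb Z^d)$.*

### Theorem 1 contains Theorem A

First note that
$$2k<\tfrac23K\le d_0\le k^2.\tag{2}$$
For the upper bound take $l=2$ in (1). For the lower bound, the last quotient in (1) is clearly at least $\frac23K$ when $l\le k-2$. When $l=k-1$ this follows from $r_{k-1}\ge K/3$.

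Now $\delta_0$ is a continuous piecewise linear function of $d$ that vanishes at $d_0$. Its slopes $1/(k(K-d_0))$ and $\tau_k/k$ are at most $k^{-2}\le1/d_0$. Hence $\delta_0\le d/d_0-1$, that is,
$$1+\frac1{1+2\delta_0}\ge\frac{2d}{2d-d_0}.$$
The inequality is strict unless $k=3$ and $d\le12$. For $k\ge6$ and $d\to\infty$, the threshold for $p-1$ falls from about $k^2(k-1)/(2d)$ to about $d_0/(2d)$.

### What is new

The only earlier proof of Theorem A that I know is the original one. (A direct approach to the case $k=p=2$, by a different method, appears in [LMNW].) The original proof has three parts.

1. It proves an approximation formula for the multiplier of $A_\lambda$. This takes three successive approximations, an asymptotic formula of Brüdern and Robert, and a dyadic maximal theorem of Magyar and Hughes.
2. It bounds the main term. This takes Fourier decay of the surface measure, Rubio de Francia's maximal theorem, and the transference principle of [MSW].
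3. It bounds the minor arcs. This takes Vinogradov's mean value theorem in the form (V) below, further mean value theorems of Wooley and of Brüdern and Robert, and pointwise bounds of Weyl and Bourgain.

Here we put absolute values inside the circle method integral at the start, on the major arcs as well as the minor arcs. This removes $\lambda$ and the sphere from the problem. Parts 1 and 2 are replaced by one square function estimate for averages over cubes (Section 3). Part 3 is derived from (V) by counting boxes and differencing (Section 4). The larger range of $p$ comes from interpolating before integrating over the circle.

Several ingredients are borrowed. Interpolation at a fixed point of the circle appears in [M, H1]. Separating an arithmetic factor from an archimedean one follows [MSW], and the square function argument is of the type used in [DR]. The shift in Lemma 4(b) is Vinogradov's, as applied to minor arc moments by Wooley [W1]. For the use of boxes, compare [CS]. Lemma 5 is Hua's argument, with the exponent of [BR]. The Hölder step that produces $d_0$ is as in [ACHK], following [W1, B].

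### Notation and quoted results

Write $e(t)=e^{2\pi it}$, $\mathbb T=\mathbb R/\mathbb Z$ and $[N]=\{0,\dots,N-1\}$. Let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and let $p'=p/(p-1)$. Implied constants depend only on $k$, $d$, the fixed exponents, and $\varepsilon>0$, which is arbitrary.

The one deep input, also quoted in [ACHK], is Vinogradov's mean value theorem for a system of monomials. For $2\le l\le k$,
$$\int_{\mathbb T^l}\Big|\sum_{|n|\le N}e(\theta n^k+\alpha_{l-1}n^{l-1}+\dots+\alpha_1n)\Big|^{l(l+1)}d\alpha\,d\theta\lesssim N^{l(l+1)/2+\varepsilon}.\tag{V}$$
This is a case of [W2, Theorem 1.1]; see also [BDG, B].

We also use two textbook estimates [Va, Theorems 7.1 and 7.3]. For integers $a,b,q$ with $q\geq1$ and $(a,q)=1$, and for real $\beta,\gamma$,
$$\Big|\frac1q\sum_{r\in[q]}e\Big(\frac{ar^k+br}q\Big)\Big|\lesssim q^{-1/k+\varepsilon},\qquad\Big|\int_0^1e(\beta t^k+\gamma t)\,dt\Big|\lesssim(1+|\beta|+|\gamma|)^{-1/k}.\tag{3}$$
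The other tools are Weyl differencing, the divisor bound, the Hardy–Littlewood maximal theorem and interpolation.

## 2. Proof of Theorem 1

Throughout, $N$ ranges over $2,4,8,\dots$. Define
$$T_{N,\theta}f(x)=N^{-d}\sum_{y\in[N]^d}e(\theta\mathfrak f(y))f(x-y),\qquad F_N(\theta)=\max_{\xi\in\mathbb T}\Big|\frac1N\sum_{n\in[N]}e(\theta n^k+\xi n)\Big|.$$
The operator $T_{N,\theta}$ has norm at most $1$ on $\ell^1$. By Plancherel's theorem it has norm $F_N(\theta)^d$ on $\ell^2$. So the Riesz–Thorin theorem gives
$$\|T_{N,\theta}\|_{p\to p}\le F_N(\theta)^{2d/p'}\qquad(1<p\le2).\tag{4}$$

Define the *height* of $\theta$ by
$$H_N(\theta)=\min_{q\ge1,\ a\in\mathbb Z}\big(q+N^k|q\theta-a|\big).$$
A minimising pair is coprime, and if we write $\theta=a/q+\beta N^{-k}$ for that pair, then $H_N(\theta)=q(1+|\beta|)$. Let $\sum_{a/q}$ denote a sum over the reduced fractions in $[0,1)$. Changing variables from $\theta$ to $\beta$ gives
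$$N^k\int_{\mathbb T}H_N(\theta)^{-\sigma}d\theta\le\sum_{a/q}\int_{\mathbb R}\big(q(1+|\beta|)\big)^{-\sigma}d\beta<\infty\qquad(\sigma>2).\tag{5}$$

We need two estimates, proved in Sections 3 and 4.

**Proposition 2** (major arcs). *Let $(a,q)=1$, $\beta\in\mathbb R$ and $H=q(1+|\beta|)$. Put*
$$\mathcal M_{a/q,\beta}f=\sup_{N\ge H^d}\big|T_{N,\,a/q+\beta N^{-k}}f\big|.$$
*Then $\|\mathcal M_{a/q,\beta}f\|_2\lesssim H^{-d/k+\varepsilon}\|f\|_2$.*

**Proposition 3** (minor arcs). *For each real $s>d_0$ there is $\delta>0$ such that*
$$N^k\int_{H_N(\theta)>N^{1/d}}F_N(\theta)^s\,d\theta\lesssim N^{-\delta}.$$

*Proof of Theorem 1.* Suppose first that $p\le2$, and put $s=2d/p'$. The hypothesis on $p$ says exactly that $s>d_0$.

By positivity and reflection of coordinates, we may restrict the sum defining $A_\lambda$ to $y$ with all $y_i\ge0$. Choose $N$ with $(N/2)^k\le\lambda<N^k$. All these $y$ lie in $[N]^d$, so by orthogonality the restricted average equals
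$$\lambda^{1-d/k}N^d\int_{\mathbb T}e(-\lambda\theta)\,T_{N,\theta}f\,d\theta.$$
Its modulus is $\lesssim N^k\int_{\mathbb T}|T_{N,\theta}f|\,d\theta$. Where $H_N(\theta)\le N^{1/d}$, change variables as in (5). This gives the pointwise bound
$$\sup_NN^k\int_{\mathbb T}|T_{N,\theta}f|\,d\theta\le\sum_{a/q}\int_{\mathbb R}\mathcal M_{a/q,\beta}f\,d\beta+\sum_NN^k\int_{H_N(\theta)>N^{1/d}}|T_{N,\theta}f|\,d\theta.$$

By Minkowski's inequality, (4) and Proposition 3, the second term has $\ell^p$ norm $\lesssim\sum_NN^{-\delta}\|f\|_p\lesssim\|f\|_p$.

For the first term, $\mathcal M_{a/q,\beta}$ is dominated by the Hardy–Littlewood maximal operator, so it is of weak type $(1,1)$ uniformly in $a,q,\beta$. Marcinkiewicz interpolation with Proposition 2 gives
$$\|\mathcal M_{a/q,\beta}f\|_p\lesssim\big(q(1+|\beta|)\big)^{-s/k+\varepsilon}\|f\|_p.$$
Since $s/k>2$ by (2), we may sum and integrate this using (5). This proves the theorem for $p\le2$, including $p=2$ because $d>d_0$.

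Finally, $A_\lambda$ has a nonnegative kernel, so its norms on $\ell^2$ and on $\ell^\infty$ both equal the sum of that kernel. Hence the $\ell^2$ bound for $A_*$ implies the $\ell^\infty$ bound. Interpolation covers $2<p<\infty$. ∎

## 3. Proof of Proposition 2

Put $B=1+|\beta|$. For $N\ge H^d$ let $M=\lfloor N/q\rfloor$. Then $M\ge B^2/2$, and $M$ at least doubles when $N$ doubles. Sums and suprema over $M$ refer to these values. Define
$$Gf(x)=q^{-d}\sum_{r\in[q]^d}e\big(a\mathfrak f(r)/q\big)f(x-r),\qquad V_Mg(x)=M^{-d}\sum_{m\in[M]^d}e\big(\beta\mathfrak f(m/M)\big)g(x-qm).$$

**Step 1: factorisation.** Write $y\in[qM]^d$ as $y=qm+r$ with $m\in[M]^d$ and $r\in[q]^d$. At $y$, the kernels of $T_{N,a/q+\beta N^{-k}}$ and $V_MG$ are respectively
$$N^{-d}e\big(a\mathfrak f(r)/q+\beta\mathfrak f(y/N)\big)\qquad\text{and}\qquad(qM)^{-d}e\big(a\mathfrak f(r)/q+\beta\mathfrak f(m/M)\big).$$
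Here $y/N=m/M+O(q/N)$ and $qM/N=1+O(q/N)$. Only $O(qN^{d-1})$ points of $[N]^d$ lie outside $[qM]^d$. So the kernels differ by $O(H/N)$ in $\ell^1$. Summing over $N\ge H^d$, we get
$$\|\mathcal M_{a/q,\beta}f\|_2\lesssim\big\|\sup_M|V_MGf|\big\|_2+H^{1-d}\|f\|_2.\tag{6}$$

**Step 2: the operator $G$.** For $\xi\in\mathbb T$ and $r\in[q]$, expand $e(\xi r)=\sum_{b\in[q]}c_b\,e(br/q)$. Then $|c_b|\le\min\{1,(q\|\xi-b/q\|)^{-1}\}$, so $\sum_b|c_b|\lesssim\log2q$. By (3), each of the $d$ one-dimensional factors of the multiplier of $G$ is $O(q^{-1/k+\varepsilon})$. Thus
$$\|Gf\|_2\lesssim q^{-d/k+\varepsilon}\|f\|_2.\tag{7}$$

**Step 3: the operators $V_M$.** Given $\xi\in\mathbb T^d$, choose $\eta\in[-\frac12,\frac12]^d$ with $\eta\equiv q\xi \pmod{\mathbb Z^d}$. The multiplier of $V_M$ at $\xi$ is $\prod_iv_M(\eta_i)$, where
$$v_M(z)=\frac1M\sum_{m\in[M]}e\big(\beta(m/M)^k+zm\big).$$
Substituting $t=(m+u)/M$ gives
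$$\int_0^1e(\beta t^k+Mzt)\,dt=v_M(z)\int_0^1e(zu)\,du+O(B/M).$$
For $|z|\le\frac12$, the integral on the right has modulus at least $2/\pi$. Also $B/M\lesssim M^{-1/2}\lesssim(B+M|z|)^{-1/k}$. Hence (3) yields
$$|v_M(z)|\lesssim(B+M|z|)^{-1/k}.\tag{8}$$

Let $E_M$ be the plain average obtained by setting $\beta=0$ in $V_M$, and write
$$V_M=v_M(0)^dE_M+D_M.$$
We have $|v_M(0)|^d\lesssim B^{-d/k}$. The Hardy–Littlewood theorem, applied on each coset of $q\mathbb Z^d$, gives $\|\sup_M|E_Mg|\|_2\lesssim\|g\|_2$.

As a function of $\eta$, the multiplier $\mu_M$ of $D_M$ vanishes at $0$ and has gradient $O(M)$. Together with (8) and its case $\beta=0$, this shows that
$$|\mu_M(\eta)|\lesssim\min\big\{M|\eta|,\ B^{-d/k},\ (M|\eta|)^{-1/k}\big\}.$$
Use the middle bound for the $O(\log2B)$ values of $M$ with $B^{-d}\le M|\eta|\le B^d$, and sum geometric series over the others. This gives $\sum_M|\mu_M(\eta)|^2\lesssim B^{-2d/k}\log2B$. Since $\sup_M|D_Mg|^2\le\sum_M|D_Mg|^2$, Plancherel's theorem now gives
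$$\big\|\sup_M|V_Mg|\big\|_2\lesssim B^{-d/k+\varepsilon}\|g\|_2.$$
Take $g=Gf$ and apply (6) and (7). ∎

## 4. Proof of Proposition 3

Fix $N$ and write $F=F_N$ and $H=H_N$. Note that $F\le1$.

**Lemma 4.** *We have*

(a) $\displaystyle\int_{\mathbb T}F^{l(l+1)}\,d\theta\lesssim N^{-l+\varepsilon}$ *for* $2\le l\le k$;

(b) $\displaystyle\int_{\mathbb T}F^K\min\{H,N\}\,d\theta\lesssim N^{-k+\varepsilon}$.

*Proof.* For $\alpha\in\mathbb T^{l-1}$ let
$$U(\theta,\alpha)=\max_I\Big|\frac1N\sum_{n\in I}e(\theta n^k+\alpha_{l-1}n^{l-1}+\dots+\alpha_1n)\Big|,$$
where $I$ runs over the subintervals of $[-N,N]$. For any sequence $(c_n)$,
$$\sum_{n\in I}c_n=\int_{\mathbb T}\Big(\sum_{|n|\le N}c_ne(\gamma n)\Big)\Big(\sum_{m\in I}e(-\gamma m)\Big)d\gamma.$$
The last factor has modulus at most $\min\{3N,\|\gamma\|^{-1}\}$, whose integral is $O(\log N)$. In our case $\gamma$ merely translates $\alpha_1$. So Minkowski's inequality and (V) give
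$$\int_{\mathbb T^l}U^{l(l+1)}\,d\alpha\,d\theta\lesssim N^{-l(l+1)/2+\varepsilon}.\tag{9}$$

By the *box* centred at $\alpha^*$ we mean the set of $\alpha\in\mathbb T^{l-1}$ with $\|\alpha_j-\alpha_j^*\|\le\frac12N^{-j}$ for all $j$. It has volume $N^{-l(l-1)/2}$. Moving within a box changes the phase by a function of total variation $O(1)$ on $[-N,N]$. By partial summation, $U(\theta,\alpha)\gtrsim U(\theta,\alpha^*)$ throughout the box.

Fix $\theta$, and let $\xi$ attain the maximum defining $F(\theta)$. Then $U(\theta,\cdot)\gtrsim F(\theta)$ on the box centred at $(\xi,0,\dots,0)$. Inserting this in (9) proves (a).

For (b), take $l=k$. For each $h\in[N]$,
$$F(\theta)=\Big|\frac1N\sum_{-h\le n<N-h}e\big(\theta(n+h)^k+\xi(n+h)\big)\Big|.$$
Expanding the phase in powers of $n$, we obtain a box $\mathcal B_h$ on which $U(\theta,\cdot)\gtrsim F(\theta)$. As $k\ge3$, its centre has last coordinate $\alpha_{k-1}=kh\theta$. If $\mathcal B_h$ meets $\mathcal B_{h'}$ with $h'<h$, then $h-h'$ lies in
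$$S=\{1\le j<N:\ \|kj\theta\|\le N^{1-k}\}.$$
So no point lies in more than $1+|S|$ of these $N$ boxes.

To bound $|S|$, regard $\theta$ as a real number and let $a_j$ be an integer nearest to $kj\theta$. For $i,j\in S$,
$$|ia_j-ja_i|\le i\|kj\theta\|+j\|ki\theta\|<2N^{2-k}\le1.$$
Hence the fractions $a_j/(kj)$ with $j\in S$ all equal one reduced fraction $a/q$. For each $j\in S$ we therefore have $(kj,a_j)=(mq,ma)$ with $m$ a positive integer, and
$$mH(\theta)\le m\big(q+N^k|q\theta-a|\big)=kj+N^k\|kj\theta\|\le(k+1)N.$$
Thus $|S|\le(k+1)N/H(\theta)$. It follows that the union of the boxes $\mathcal B_h$ has volume $\gtrsim\min\{H(\theta),N\}\,N^{-k(k-1)/2}$. Inserting this in (9) proves (b). ∎

**Lemma 5.** *For $2\le l\le k$ we have $\int_{\mathbb T}F^{2^l+2}\,d\theta\lesssim N^{-l+\varepsilon}$.*

*Proof.* The case $l=2$ is Lemma 4(a). Let $l\ge3$, and apply Weyl differencing $l-1$ times [Va, Lemma 2.3]. Since $l-1\ge2$, this removes the term $\xi n$. We obtain
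$$F(\theta)^{2^{l-1}}\lesssim N^{-l}\sum_{|h_1|,\dots,|h_{l-1}|<N}\ \sum_{n\in I_h}e\big(\theta h_1\cdots h_{l-1}P_h(n)\big)=N^{-l}\sum_mc_me(m\theta).$$
Here $I_h\subseteq[N]$ is an interval and $P_h$ is an integer polynomial of degree $k-l+1\ge1$, both independent of $\theta$ and $\xi$. The coefficient $c_m$ counts the pairs $(h,n)$ with $h_1\cdots h_{l-1}P_h(n)=m$.

Clearly $c_0\lesssim N^{l-1}$ and $\sum_mc_m\lesssim N^l$. The divisor bound gives $c_m\lesssim N^\varepsilon$ for $m\ne0$. Put $W(\theta)=N^{-l}\sum_{m\ne0}c_me(m\theta)$. Then, using Parseval's identity,
$$F^{2^{l-1}}\lesssim N^{-1}+|W|,\qquad\int_{\mathbb T}|W|^2\,d\theta\lesssim N^{-l+\varepsilon}.\tag{10}$$
Considering separately $|W|\le1/N$ and $|W|>1/N$, we find
$$F^{2^l+2}\lesssim N^{-1}F^{2^{l-1}+2}+|W|^2.$$
Integrate and use induction on $l$. ∎

*Proof of Proposition 3.* As $F\le1$, we may assume $d_0<s<K$.

*The range $H\ge N$.* Let $l$ attain the minimum in (1), and write $s=tK+(1-t)r_l$. Then $\frac{k-l}{k-l+1}<t<1$. Lemmas 4 and 5 give
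$$N^k\int_{H\ge N}F^K\,d\theta\lesssim N^{-1+\varepsilon},\qquad N^k\int_{\mathbb T}F^{r_l}\,d\theta\lesssim N^{k-l+\varepsilon}.$$
By Hölder's inequality,
$$N^k\int_{H\ge N}F^s\,d\theta\lesssim N^{-t+(1-t)(k-l)+\varepsilon}.$$
The exponent is negative for small $\varepsilon$.

*The range $N^{1/d}<H<N$.* By (2), $3s/K=2+2\kappa$ with $\kappa>0$. Considering separately $F\le H^{-3/K}$ and $F>H^{-3/K}$, we find
$$F^s\le H^{-2-2\kappa}+F^KH^{1-2\kappa}\le N^{-\kappa/d}\big(H^{-2-\kappa}+F^KH\big).$$
By (5) and Lemma 4(b), this range contributes $O(N^{-\kappa/d+\varepsilon})$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. A remark on small degrees

The same estimates save one dimension for five values of $k$. Fix $3\le l\le k-1$, and let $W$ be as in (10).

On the set where $|W|>1/N$, the integral of $F^{2^l}$ is $O(N^{-l+\varepsilon})$. On that set $2^l$ can therefore replace $r_l$ in the Hölder step. On the complement, $F\lesssim N^{-2^{1-l}}$. By Lemma 5, for $s\ge 2^l+2$ the complement contributes
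$$O\big(N^{k-l-(s-2^l-2)2^{1-l}+\varepsilon}\big)$$
to $N^k\int F^s\,d\theta$. Hence Proposition 3 and Theorem 1 also hold with $d_0$ replaced by
$$\max\Big\{\frac{2K}3,\ \frac{(k-l)K+2^l}{k-l+1},\ 2^{l-1}(k-l+2)+2\Big\}.$$

Take $(k,l)=(4,3),(5,3),(6,3),(8,4),(9,4)$. Then $A_*$ is bounded on $\ell^2$ for $d\ge15,23,34,61,78$ respectively, where Theorem A requires $d\ge16,24,35,62,79$. The new values equal the bounds for the asymptotic formula in Waring's problem listed in [ACHK, Table 1].
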